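\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{A note on irrational odd zeta values and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Lai's theorem that, for large $s$, at least $1.284579\sqrt{s/\log s}$ of the numbers $\zeta(i)$ with $i\in[3,s]$ odd are irrational. The argument in fact yields $0.4\sqrt{s\log\log s/\log s}$ such numbers. It uses the elimination technique of Fischler--Sprang--Zudilin (2019), with small linear forms supplied by the pigeonhole principle and a nonzero one supplied by a telescoping sum.
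\end{abstract}

\section{Introduction}

Write $\zeta(i)=\sum_{j\ge1}j^{-i}$ for the values of the Riemann zeta function at integers $i\ge2$, and put
\[ N(s):=\#\{\text{odd } i\in[3,s] \mid \zeta(i)\notin\Q\}. \]
We give a self-contained proof of the following estimate.

\begin{theorem}\label{thm_main}
If the integer $s$ is large enough, then
\[ N(s)\ \ge\ 0.4\cdot\sqrt{\frac{s\log\log s}{\log s}}\ \ge\ 1.284579\cdot\sqrt{\frac{s}{\log s}}. \]
\end{theorem}

The statement is known, and only the proof is new. After Ap\'ery \cite{Ape1979} had settled the case of $\zeta(3)$, Rivoal \cite{Riv2000} and Ball--Rivoal \cite{BR2001} obtained $N(s)\gg\log s$ from a linear independence theorem, which Fischler \cite{Fis2021} later strengthened to give $0.21\sqrt{s/\log s}$. A second approach combines several linear forms so that the irrational values cancel. It started with Zudilin \cite{Zud2018} and Sprang \cite{Spr2018} and was developed by Fischler--Sprang--Zudilin \cite{FSZ2019}. With it, Lai--Yu \cite{LY2020} reached $1.19\sqrt{s/\log s}$.

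We know of two earlier proofs that reach the constant $1.284579$. Lai's original proof \cite{Lai2025} needs the distribution of values of Euler's totient function, precise asymptotics of hypergeometric sums, Zudilin's arithmetic factors $\Phi_n$, and a computer calculation with $77$ integer parameters. Recently, Fischler--Lai--Sprang--Zudilin \cite{FLSZ2026} proved $N(s)\ge2.78\sqrt{s\log\log s/\log s}$, which is better than Theorem \ref{thm_main} by a constant factor. Inspired by Fauzan's preprint \cite{Fau2026} on $\zeta(5)$, they bound the size and the denominator of Hankel determinants built on the construction of Lai--Yu. They show that one of these determinants is nonzero by studying rational approximations to a Cauchy--Stieltjes transform and the difference equation that it satisfies.

The proof below needs no determinants, totient estimates, factors $\Phi_n$, precise asymptotics or machine calculations. The only result it quotes is the elementary Chebyshev-type bound of Hanson \cite[Thm.~1]{Han1972}:
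\begin{equation}\label{eq_Hanson}
\lcm(1,2,\ldots,m)<3^m \qquad (m\ge1).
\end{equation}
If $N(s)$ is small, then a certain weighted sum $L(f)$ is an integer for many rational functions $f$. The pigeonhole principle gives a function $g\neq0$ so small that $L(gq)=0$ for all $q$ in a large vector space. But the Chinese remainder theorem gives a $q$ in this space for which $L(gq)$ telescopes to a nonzero number.

Several ingredients are borrowed. The elimination and the arithmetic arguments of \S\ref{sec_arith} come from \cite{Zud2018,FSZ2019}, and the use of zeros at all fractions of small denominator comes from \cite{LY2020}. The source of the factor $\sqrt{\log\log s}$ is the same as in \cite{FLSZ2026}: zeros are prescribed only between the poles, and one exploits the sparseness of the summation points elsewhere. The shift $t\mapsto t+1$ also underlies the non-vanishing results for Hankel matrices in \cite{FLSZ2026} and \cite{Dav2026}. Non-explicit auxiliary functions were applied to odd zeta values in \cite{Fis2021}, together with a version of Shidlovsky's lemma. Our contribution consists of the two direct arguments in Lemmas \ref{lem_small} and \ref{lem_nonzero}.

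\bigskip

The linear forms are set up in \S\ref{sec_def}. We show in \S\ref{sec_arith} that they have integer coefficients, in \S\ref{sec_est} that they can be made small, and in \S\ref{sec_nonzero} that they are not all zero. Theorem \ref{thm_main} is deduced in \S\ref{sec_elim}.

\section{Rational functions and linear forms}\label{sec_def}

\subsection{Parameters}

Let $B,h,r\ge2$ be integers, put $D:=1+2+\cdots+B$, and assume that
\begin{equation}\label{eq_cond}
r^{9rD}\le 40^{h} \qquad\text{and}\qquad 40^{5h}(eB)^{D}<r^{h}.
\end{equation}
The second inequality forces $r>40$, and the first then gives $D\le h$.

Let $w_1,\ldots,w_B$ be integers, not all zero, whose sum is zero. All these parameters will be chosen in \S\ref{sec_elim}. For $x\in\Q$ set
\[ c(x):=\sum_{\substack{1\le b\le B\\ bx\in\Z}}w_b, \qquad\text{and let}\quad X:=\{x\in\Q \mid c(x)\ne0\}. \]
The function $c$ is even, has period $1$, and vanishes on $\Z$. The points of $X$ have denominator at most $B$. Hence they lie at distance at least $1/B$ from $\Z$, and at most $D$ of them lie between two consecutive integers. Finally, $X\cap(0,1)$ is not empty: if $b$ is the largest index with $w_b\ne0$, then $b\ge2$ and $c(1/b)=w_b$.

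\subsection{Rational functions}

Let $n$ be a positive integer. It will tend to infinity while the parameters above stay fixed, and we omit it from the notation. Put
\[ d:=\lcm(1,2,\ldots,2n),\qquad T(t):=\prod_{k=-n}^{n}(t-k),\qquad y_k(t):=\frac{d}{t-k}\quad(k\in\Z,\ |k|\le n). \]

\begin{definition}
For $m\ge1$, let $\Lambda_m$ be the set of $\Z$-linear combinations of the functions $y_k^i$ with $|k|\le n$ and $1\le i\le m$.
\end{definition}

By partial fractions, these $m(2n+1)$ functions form a basis of the $\Q$-vector space
\begin{equation}\label{eq_space}
\left\{ U/T^m \mid U\in\Q[t],\ \deg U<m(2n+1) \right\}.
\end{equation}
We shall use two explicit functions:
\[ G(t):=\frac{d\cdot(2n)!}{T(t)},\qquad
W(t):=\left(\frac{d}{T(t)}\right)^{D}\ \prod_{b=1}^{B}\ \prod_{-bn<j\le bn}(bt-j). \]
The first is small far from $[-n,n]$, and the second vanishes on $X\cap[-n,n]$.

\subsection{Linear forms}

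\begin{definition}
If $f\in\Q(t)$ has poles only at integers and $f(t)=O(t^{-2})$ at infinity, let
\[ L(f):=\sum_{x\in X}\sgn(x)\,c(x)f(x). \]
\end{definition}

This series converges absolutely. We need its value in two cases.

\begin{lemma}\label{lem_L}
We have $L(t^{-i})=0$ for even $i\ge2$, and
\begin{equation}\label{eq_zeta}
L(t^{-i})=2\zeta(i)\sum_{b=1}^{B}w_bb^{i}\qquad\text{for odd } i\ge3.
\end{equation}
If $\phi\in\Q(t)$ has poles only at integers and vanishes at infinity, then for every $k\in\Z$,
\begin{equation}\label{eq_tele}
L\big(\phi(t)-\phi(t+k)\big)=2\sgn(k)\sum_{\substack{x\in X\\ x\text{ between }0\text{ and }k}}c(x)\phi(x).
\end{equation}
\end{lemma}

\begin{proof}
In $L(t^{-i})$, the terms at $x$ and $-x$ cancel for even $i$ and agree for odd $i$. Also $\sum_{x>0}c(x)x^{-i}=\sum_b w_b\sum_{j\ge1}(j/b)^{-i}$, which gives \eqref{eq_zeta}.

For \eqref{eq_tele}, note that $\phi(t)-\phi(t+k)=O(t^{-2})$. Truncate the series to $|x|\le Y$, and replace $x$ by $x-k$ in the terms containing $\phi(x+k)$. Since $c$ is periodic, the result is
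\[ \sum_{x\in X,\ |x|\le Y}\big(\sgn(x)-\sgn(x-k)\big)c(x)\phi(x), \]
up to a bounded number of terms of size $O(1/Y)$. Now let $Y\to\infty$.
\end{proof}

\section{Arithmetic properties}\label{sec_arith}

\begin{lemma}\label{lem_ring}
The product of an element of $\Lambda_m$ and an element of $\Lambda_{m'}$ lies in $\Lambda_{m+m'}$. Moreover, $G\in\Lambda_1$ and $W\in\Lambda_D$.
\end{lemma}

\begin{proof}
For $k\ne l$ we have $y_ky_l=\frac{d}{k-l}(y_k-y_l)$, and $k-l$ divides $d$. So, by induction on $m$, every monomial of degree $m\ge1$ in the $y_k$ lies in $\Lambda_m$. This proves the first claim.

For a polynomial $E$ of degree at most $2n$, partial fractions give
\begin{equation}\label{eq_brick}
\frac{d\cdot E}{T}=\sum_{k=-n}^{n}(-1)^{n-k}\binom{2n}{n+k}\frac{E(k)}{(2n)!}\,y_k.
\end{equation}
The choice $E=(2n)!$ shows that $G\in\Lambda_1$. In the definition of $W$, cut each range $-bn<j\le bn$ into $b$ runs of length $2n$. This writes $W$ as a product of $D$ functions of the form \eqref{eq_brick}. In each of them $E(k)$ is a product of $2n$ consecutive integers, hence a multiple of $(2n)!$. Thus all $D$ factors lie in $\Lambda_1$.
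\end{proof}

\begin{lemma}\label{lem_int}
Suppose that $f\in\Lambda_m$ is $O(t^{-2})$ at infinity and vanishes on $X\cap[-n,n]$. Then $L(f)$ is a $\Z$-linear combination of $1,L(t^{-2}),\ldots,L(t^{-m})$.
\end{lemma}

\begin{proof}
Write $f=\sum_kf_k$, where $f_k$ is a $\Z$-linear combination of $y_k,\ldots,y_k^m$. The function $f^*(t):=\sum_kf_k(t+k)$ is a $\Z$-linear combination of $t^{-1},\ldots,t^{-m}$, and the coefficient of $t^{-1}$ is $\lim_{t\to\infty}tf(t)=0$. We have
\[ L(f)=L(f^*)+\sum_{k=-n}^{n}L\big(f_k(t)-f_k(t+k)\big). \]
In view of \eqref{eq_tele}, it suffices to show that $f_k(x)\in\Z$ for all $k$ and all $x\in X\cap[-n,n]$.

Fix such an $x$ and a prime $p$, with valuation $v_p$. At most one index $k$ satisfies $v_p(x-k)>v_p(d)$, because the difference of two distinct indices divides $d$. For every other index, $y_k(x)$ is $p$-integral, and so is $f_k(x)$. Since $\sum_kf_k(x)=f(x)=0$, the possible exceptional term is $p$-integral too. This holds for every $p$, so each $f_k(x)$ is an integer.
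\end{proof}

\section{Asymptotic estimates}\label{sec_est}

\begin{lemma}\label{lem_small}
For every large $n$ there is a nonzero $g\in\Lambda_{3h}$ that vanishes on $X\cap[-n,n]$ and satisfies
\[ |L(g\,y_k^i)|<1\qquad(|k|\le n,\ 1\le i\le 6h). \]
\end{lemma}

\begin{proof}
We take $g=WG^hP$ with a suitable nonzero $P\in\Lambda_h$. Any such $g$ is nonzero and has the required zeros. It lies in $\Lambda_{3h}$ by Lemma \ref{lem_ring}, since $D\le h$. Put
\[ H:=40^{hn},\qquad \varepsilon:=r^{-2hn}. \]
Call a point $x\in X$ \emph{near} if $|x|<3rn$, and \emph{far} otherwise. There are at most $6rDn$ near points. We shall gain a factor $\varepsilon$ from $G^h$ at the far points, and from $P$ at the near points.

\medskip
\emph{The explicit factors.} By \eqref{eq_Hanson}, for large $n$ we have
\begin{equation}\label{eq_y}
|y_k(x)|\le Bd\le10^n\qquad(x\in X,\ |k|\le n).
\end{equation}
So the function \eqref{eq_brick} is bounded on $X$ by $40^n\max_k|E(k)|/(2n)!$. For each of the $D$ factors of $W$ we have $|E(k)|\le(2Bn)^{2n}\le(eB)^{2n}(2n)!$. Therefore
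\begin{equation}\label{eq_GW}
|G(x)|^h\le H,\qquad |W(x)|\le H(eB)^{2Dn}\qquad(x\in X).
\end{equation}
If $x$ is far, then $|T(x)|\ge|x|(2rn)^{2n}\ge|x|\,r^{2n}(2n)!$, so $|G(x)|\le d\,r^{-2n}/|x|$. As $h\ge2$, this gives
\begin{equation}\label{eq_far}
|G(x)|^h\le \varepsilon Hx^{-2}\qquad(x\text{ far}).
\end{equation}

\medskip
\emph{The choice of $P$.} Consider the $H^{h(2n+1)}$ elements of $\Lambda_h$ whose coefficients all lie in $\{1,\ldots,H\}$. By \eqref{eq_y}, their absolute values on $X$ are at most $H\cdot h(2n+1)10^{hn}\le H^2$. Divide $[-H^2,H^2]$ into $2r^{2hn}$ intervals of length $\varepsilon H^2$. For each of these functions, record the interval containing its value at each near point. By the first inequality in \eqref{eq_cond}, the number of possible records is at most
\[ \big(2r^{2hn}\big)^{6rDn}\le r^{18rDhn^2}\le40^{2h^2n^2}<H^{h(2n+1)}. \]
Hence two of the functions have the same record. Their difference $P$ is a nonzero element of $\Lambda_h$ with coefficients in $[-H,H]$, and
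\begin{equation}\label{eq_P}
|P(x)|\le\varepsilon H^2\quad(x\text{ near}),\qquad |P(x)|\le H^2\quad(x\in X).
\end{equation}

\medskip
\emph{Conclusion.} By \eqref{eq_GW}, \eqref{eq_far} and \eqref{eq_P},
\[ \sum_{x\in X}|g(x)|\le \varepsilon H^4(eB)^{2Dn}\Big(6rDn+\sum_{x\in X}x^{-2}\Big). \]
The function $c$ is bounded, and \eqref{eq_y} gives $|y_k(x)|^i\le H^6$ for $i\le 6h$. Thus, with a constant $C$ independent of $n$, $k$ and $i$,
\[ |L(g\,y_k^i)|\le Cn\,\varepsilon H^{10}(eB)^{2Dn}=Cn\left(\frac{40^{5h}(eB)^D}{r^h}\right)^{2n}. \]
The right-hand side tends to $0$ by the second inequality in \eqref{eq_cond}.
\end{proof}

\section{Non-vanishing}\label{sec_nonzero}

The next lemma is algebraic, and does not depend on how $g$ was found.

\begin{lemma}\label{lem_nonzero}
Let $g\in\Lambda_m$ be nonzero and vanish on $X\cap(0,1)$. Then $L(g\,y_k^i)\ne0$ for some $k$ and $i$ with $|k|\le n$ and $1\le i\le2m$.
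\end{lemma}

\begin{proof}
Write $g=U/T^m$ as in \eqref{eq_space}, and fix $\alpha\in X\cap(0,1)$. Factor $U=U_1U_2$ in $\Q[t]$ so that all roots of $U_1$, and no roots of $U_2$, lie in $\alpha+\Z$. Then $U_1(t)U_1(t-1)$ and $U_2(t)U_2(t-1)$ are coprime. Put
\[ S(t):=\frac{T(t)}{t+n}\in\Z[t],\qquad\text{so that}\quad S(t+1)=\frac{T(t)}{t-n}. \]
By the Chinese remainder theorem, there is $Q\in\Q[t]$ with $\deg Q<2\deg U$ and
\[ Q\equiv S^{3m}\pmod{U_1(t)U_1(t-1)},\qquad Q\equiv0\pmod{U_2(t)U_2(t-1)}. \]

Let $\phi:=Q/S^{3m}$. It vanishes at infinity, since $\deg Q<2m(2n+1)\le6mn=\deg S^{3m}$. The point $\alpha$ is a root of $U_1$, so $\phi(\alpha)=1$. Every other $x\in X\cap(0,1)$ is a root of $U_2$, so $\phi(x)=0$. By \eqref{eq_tele},
\begin{equation}\label{eq_nonzero}
L\big(\phi(t)-\phi(t+1)\big)=2c(\alpha)\ne0.
\end{equation}

On the other hand, $\phi(t)-\phi(t+1)=F/T^{3m}$, where
\[ F(t):=(t+n)^{3m}Q(t)-(t-n)^{3m}Q(t+1). \]
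Both products on the right are congruent to $T^{3m}$ modulo $U_1$, and to $0$ modulo $U_2$. Hence $U$ divides $F$, and
\[ \phi(t)-\phi(t+1)=g\cdot\frac{F/U}{T^{2m}},\qquad \deg(F/U)<\deg U+3m<2m(2n+1). \]
By \eqref{eq_space}, this function is a $\Q$-linear combination of the $g\,y_k^i$ with $|k|\le n$ and $1\le i\le2m$. The lemma now follows from \eqref{eq_nonzero}.
\end{proof}

\section{Elimination procedure}\label{sec_elim}

It remains to choose the weights $w_b$, and then the integers $B$, $h$ and $r$.

\begin{theorem}\label{thm_finite}
If the integers $B,h,r\ge2$ satisfy \eqref{eq_cond}, then $N(9h)\ge B-1$.
\end{theorem}

\begin{proof}
Let $I$ be the set of odd $i\in[3,9h]$ with $\zeta(i)\notin\Q$, and assume that $|I|\le B-2$. The system
\[ \sum_{b=1}^{B}w_bb^i=0\qquad(i\in I\cup\{0\}) \]
has more unknowns than equations, so it has a nonzero integer solution. The equation for $i=0$ is the condition on the weights imposed in \S\ref{sec_def}. Multiply the solution by a common denominator of the rational numbers $\zeta(i)$, where $i\in[3,9h]$ is odd and not in $I$. Lemma \ref{lem_L} then gives $L(t^{-i})\in\Z$ for $2\le i\le9h$.

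With these weights fixed, take $n$ large and $g$ as in Lemma \ref{lem_small}. For $|k|\le n$ and $1\le i\le6h$, the function $g\,y_k^i$ lies in $\Lambda_{9h}$, is $O(t^{-2})$ at infinity, and vanishes on $X\cap[-n,n]$. By Lemma \ref{lem_int}, $L(g\,y_k^i)$ is an integer. Its absolute value is less than $1$, so it is zero. This contradicts Lemma \ref{lem_nonzero} with $m=3h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Choose
\[ h=\left\lfloor\frac s9\right\rfloor,\qquad r=\left\lfloor\sqrt{\log s}\right\rfloor,\qquad B=1+\left\lceil0.4\sqrt{\frac{s\log\log s}{\log s}}\,\right\rceil. \]
As $s\to\infty$, we have $D\sim0.08\,s\log\log s/\log s$ and $\log B\sim\frac12\log s$. Consequently $9rD\log r=o(h)$, while
\[ \log\big(40^{5h}(eB)^D\big)\sim\frac{s\log\log s}{25},\qquad \log\big(r^h\big)\sim\frac{s\log\log s}{18}. \]
Both conditions in \eqref{eq_cond} therefore hold for large $s$, and Theorem \ref{thm_finite} gives $N(s)\ge N(9h)\ge B-1$. This proves the first inequality of Theorem \ref{thm_main}. The second holds as soon as $\log\log s\ge11$.
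\end{proof}

\end{document}
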